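\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}[1]{{:}#1{:}}

\title{Unitary $W$-algebras of type A for non-principal nilpotent elements}
\author{Claude}
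\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every non-principal nilpotent element of $\fsl_N$, all non-critical levels at which the simple affine $W$-algebra is unitary.
Apart from the integrable affine vertex algebras, the answer consists of four explicit families.
The proof is based on the Miura map and the parabolic induction.
In particular, a subregular nilpotent element has exactly $\lfloor N/2\rfloor+1$ unitary levels for $N\geq3$, and any other nonzero non-principal one has at most two.
\end{abstract}

\section{Introduction}

The quantized Drinfeld-Sokolov reduction attaches a vertex algebra $\cW^k(\frg,f)$ to a simple Lie algebra $\frg$, a nilpotent element $f$, and a level $k$ \cite{KRW,KW2}.
At a non-critical level it has a standard conformal vector and a unique simple quotient $\cW_k(\frg,f)$.
A basic problem is to decide which of these simple quotients are unitary.
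We solve it for $\frg=\fsl_N$ and all non-principal $f$.

For $f=0$ the answer is classical: $k$ must be a nonnegative integer.
Kac-M\"oseneder Frajria-Papi \cite{KMP1,KMP2} set up the general problem and settled the case of minimal nilpotent elements.
More recently they proved in \cite{KMP3} that a nonzero non-distinguished nilpotent element has only finitely many unitary levels, which covers all nonzero non-principal elements in type A.
They also applied their method to rectangular nilpotent elements, and obtained the complete list for the non-principal elements of $\fsl_4$.

The problem has been considered in higher spin gravity as well.
Castro-Hijano-Lepage-Jutier \cite{CHL} observed that non-principal $W$-algebras have states of negative norm at large central charge.
For subregular elements, a discrete series of candidate levels was proposed in \cite{AGGRR}, and a level at which the $W$-algebra is a lattice vertex algebra was found in \cite{ACGHR}.

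To state the classification, we write $\cH$ for the Heisenberg vertex algebra of rank one, $V_\Lambda$ for the vertex algebra of a positive definite even lattice $\Lambda$, and $L_b(\fsl_a)$ for the simple affine vertex algebra.
We write $\cP_l(\kappa')$ for the simple principal $W$-algebra of $\fsl_l$ at level $\kappa'-l$.
By convention $\cP_1(\kappa')=L_b(\fsl_1)=\bbC$.

\begin{thm}[Theorems~\ref{thm:necessary}, \ref{thm:factorization}, and \ref{thm:level_one}]\label{thm:main}
Let $f\in\fsl_N$ be a nonzero non-principal nilpotent element of Jordan type $\lambda$, and let $k\in\bbC\setminus\{-N\}$.
Then $\cW_k(\fsl_N,f)$ is unitary if and only if $(\lambda,k+N)$ appears in the following table.
\[
\begin{array}{c|l|l|l}
 & \lambda & \text{conditions} & k+N\\ \hline
\mathrm{(I)} & ((l+1)^a,l^b) & l,b\geq1,\ a\geq0 & a+b\\
\mathrm{(II)} & ((l+1)^a,l^b,s) & l\geq2,\ a\in\{0,1\},\ b\geq0,\ s\in\{1,l-1\} & a+b+s/l\\
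\mathrm{(III)} & (l^b,s) & l\geq2,\ b,s\geq1,\ s\in\{1,l-2,l\} & b+(s+1)/l\\
\mathrm{(IV)} & (l+r,1) & 2\leq r<l & 1+1/l
\end{array}
\]
In these cases $\cW_k(\fsl_N,f)$ is isomorphic to
\begin{enumerate}
\item[\rm(I)] $\cP_l(1)$ if $a=0$, and $\cP_l(1)\otimes L_b(\fsl_a)\otimes\cH$ if $a\geq1$;
\item[\rm(II)] $\cH^{\otimes a}$;
\item[\rm(III)] a tensor product of lattice and Heisenberg vertex algebras of total rank $b$ if $s\in\{1,l\}$, and a conformal extension of $V_\Lambda\otimes\cP_s(\frac{s+1}{s+2})$ with $\Lambda$ of rank $b$ if $s=l-2\geq2$;
\item[\rm(IV)] $\cP_r(1+1/l)\otimes\cH$.
\end{enumerate}
\end{thm}

We do not assume that $k$ is real, nor that the conjugate-linear involution of the unitary structure comes from $\fsl_N$.
Many of the levels in the table are not admissible.
Counting the entries for each $\lambda$, we obtain the following.

\begin{cor}
Let $N\geq3$.
For $\lambda=(N-1,1)$, the unitary levels are given by $k+N=\frac{N+1}{N-1}$ and by $k+N=1+1/j$ for integers $j$ with $\frac{N-1}{2}\leq j\leq N-1$.
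Their number is $\lfloor N/2\rfloor+1$.
Any other nonzero non-principal nilpotent element has at most two unitary levels, and it has none if $\lambda$ has more than three distinct parts.
\end{cor}

The proof uses Genra's parabolic induction \cite{G2}, which cuts the Young diagram along a column.
We compose it with maps of the pieces onto small quotients.
This locates all the zeros of the two-point function of one generator, and it identifies the algebras in (I), (II), and (IV).
For subregular elements, that two-point function is known from Feigin-Semikhatov \cite{FS}.

The remaining levels are excluded by commuting Virasoro vectors attached to the rows of the diagram.
Such vectors are predicted by the conjectures on iterated reductions in \cite{CFLN,GJ}.
We need them at special levels and construct them directly.
The weight two space of the affine coset was used to study conformal and collapsing levels in \cite{AMP,AAC}.
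The isomorphisms of Theorem~\ref{thm:main} overlap with the collapsing levels found in \cite{AEM,AMP}.

We do not discuss principal nilpotent elements, which have a continuum of unitary levels; see \cite{KMP3}.

The plan of the paper is the following.
Sections~\ref{section:W}--\ref{section:currents} contain preliminaries.
We bound the level from below in Section~\ref{section:charged}, construct the Virasoro vectors in Section~\ref{section:Virasoro}, and derive the table in Section~\ref{section:necessary}.
Unitarity of its entries is proved in Sections~\ref{section:factorization} and \ref{section:level_one}.
Two computations are postponed to Appendices~\ref{section:cocycle} and \ref{section:central_charge}.

\section*{Notations for partitions and levels}

We fix a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq1)$ of $N$ and put $\kappa=k+N\neq0$.
Let $q_j$ be the length of the $j$-th column of $\lambda$.
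We set
\[
\alpha_j=\kappa-q_j,\qquad T_j=\alpha_1+\cdots+\alpha_j,\qquad N_p=\sum_{i>p}\lambda_i,\qquad t_i=T_{\lambda_i}=(\kappa-i)\lambda_i-N_i,
\]
with $T_0=0$.
From Section~\ref{section:currents} on, we assume $n\geq2$ and put
\[
s=\lambda_n,\qquad u=\lambda_{n-1},\qquad \psi=\kappa-n+1.
\]
Then $T_j=j\psi-s$ for $s\leq j\leq u$.

\section{$W$-algebras and Miura map}\label{section:W}

Index the standard basis of $\bbC^N$ by the boxes $(i,j)$ of $\lambda$, where $1\leq j\leq\lambda_i$.
We grade $\frg=\gl_N$ by $\deg E_{(i,j),(h,j')}=j'-j$ and take
\[
f=\sum_jf_j,\qquad f_j=\sum_{i\leq q_{j+1}}E_{(i,j+1),(i,j)}.
\]
This is an even good grading.
The elements $e_{i,h}^{[j]}=E_{(i,j),(h,j)}$ form a basis of $\frg_0=\bigoplus_j\gl_{q_j}$.

Let $\cW(\lambda)$ be the $W$-algebra for $\frg$, $f$, and the form $k\tr(XY)+\tr X\tr Y$; this is the normalization of \cite{KU}.
We have $\cW(\lambda)=\cW^k(\fsl_N,f)\otimes\cH$, where $\cH$ is generated by the current of the identity matrix.
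Let $\cA$ be the universal affine vertex algebra of $\frg_0$ for the form
\begin{equation}\label{eq:form}
(e_{a,b}^{[j]},e_{c,d}^{[j']})=\delta_{jj'}(\alpha_j\delta_{ad}\delta_{bc}+\delta_{ab}\delta_{cd}).
\end{equation}

We recall the complex of \cite{KW2}.
Let $C$ be the vertex superalgebra freely generated by even elements $x\in\frg_{\leq0}$ and odd elements $\varphi_y$ ($y\in\frg_{<0}$), called ghosts.
The ghosts anticommute, and
\[
x_{(0)}x'=[x,x'],\qquad x_{(1)}x'=(x,x'),\qquad x_{(0)}\varphi_y=\varphi_{[x,y]},
\]
where (\ref{eq:form}) is extended by zero.
For $x,y\in\frg_{-m}$, we give $x$ and $\varphi_y$ \emph{depth} $m$, and \emph{pyramid weight} $m+1$ and $m$ respectively.
The depth zero part of $C$ is $\cA$.

The differential is a sum $Q_0+Q_1$ of anticommuting odd derivations of square zero.
Both preserve the pyramid weight, $Q_0$ raises the depth by one, and $Q_1$ preserves it.
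With a suitable normalization of signs, we have $Q_0\varphi_y=0$, $Q_1\frg_0=0$, and
\begin{equation}\label{eq:Q}
Q_0x=\varphi_{[x,f]},\qquad Q_1y=-\kappa\,\partial\varphi_y+\cdots\quad(y\in\frg_{<0}).
\end{equation}
The omitted terms and $Q_1\varphi_y$ are independent of $\kappa$ and at most quadratic in the generators.
For $y\in\frg_{-1}$, we have
\begin{equation}\label{eq:Q1}
Q_1y=\sum_v\no{v\,\varphi_{[v^*,y]}}-\kappa\,\partial\varphi_y,
\end{equation}
where $\{v\}$ and $\{v^*\}$ are dual bases of $\frg_0$ for the trace form.
(The last term of (\ref{eq:Q1}) is determined by the quadratic one, since $x_{(1)}Q_1y=0$ for $x\in\frg_0$.)

The algebra $\cW(\lambda)$ consists of the cocycles without ghosts.
Taking the depth zero component gives the Miura map $\cW(\lambda)\to\cA$.
It is defined over $\bbC[\kappa]$ and is injective at every level; see \cite[Section~2]{G2}.
We regard it as an inclusion.

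If $\lambda_i\leq\lambda_h$, then $J_{i,h}=\sum_{j\leq\lambda_i}e_{i,h}^{[j]}$ commutes with $f$ and hence belongs to $\cW(\lambda)$.
Put $J_i=J_{i,i}$.
A joint eigenvalue $\beta=\sum_i\beta_i\ve_i$ of the operators $(J_i)_{(0)}$ is called a \emph{charge}.
The vertex algebra $\cW(\lambda)$ is independent of the good grading, and a change of the grading shifts the conformal weights by charges \cite{BG,AKM,GJ}.
The standard conformal vector is the one for the Dynkin grading, and \emph{weight} always refers to it.
Explicitly,
\begin{equation}\label{eq:weight}
\text{weight}=\text{pyramid weight}-\frac12\sum_i\lambda_i\beta_i.
\end{equation}

For a vertex algebra $X$, let $R(X)$ be its quotient by the span of all $x_{(-2)}y$.
Put $A^{[j]}=(e_{i,h}^{[j]})_{1\leq i,h\leq q_j}$.
We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[\rm(i)] {\rm(\cite{KW2})}
$\cW(\lambda)$ is freely generated by elements which depend polynomially on $\kappa$.
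For each pair $(i,h)$, there is one generator of charge $\ve_i-\ve_h$ in each of the weights $\frac12|\lambda_i-\lambda_h|+m$, $1\leq m\leq\min(\lambda_i,\lambda_h)$.
The weight one space consists of primary vectors.
It is the Lie algebra $\frg^\natural$ spanned by the $J_{i,h}$ with $\lambda_i=\lambda_h$.

\item[\rm(ii)] {\rm(\cite[Theorems A and B]{G2})}
Let $\lambda'$ consist of the first $j$ columns of $\lambda$, and $\lambda''$ of the others.
Then $\cW(\lambda)\subset\cW(\lambda')\otimes\cW(\lambda'')$ inside $\cA$, with the same $\kappa$ for the three algebras.

\item[\rm(iii)] {\rm(\cite{AM}, see also \cite[Section~4]{KU})}
Let $\lambda=(l^n)$, and let $\tau$ satisfy $[x,\tau]=(\kappa-n)\partial x$.
Then $\cW(\lambda)$ is generated by the entries of the matrices $W^{(r)}$ defined by
\[
(\tau+A^{[l]})\cdots(\tau+A^{[1]})=\tau^l+\sum_{r=1}^l\tau^{l-r}W^{(r)}.
\]

\item[\rm(iv)] {\rm(\cite{G1})}
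For generic $\kappa$, $\cW(\lambda)$ is the intersection of the kernels of screening operators indexed by $1\leq j<\lambda_1$.
The $j$-th operator involves only the columns $j$ and $j+1$.
Its kernel is a vertex subalgebra of $\cA$ containing every $x\in\frg_0$ with $[x,f_j]=0$.

\item[\rm(v)] {\rm(\cite{DK,G1})}
$R(\cW(\lambda))$ is the coordinate ring of the Slodowy slice, and the Miura map embeds it into $R(\cA)=S(\frg_0)$.
The function $\tr X^m$ is sent to $Z_m=\sum_j\tr(A^{[j]})^m$.
\end{enumerate}
\end{thm}

\section{Unitary vertex algebras}\label{section:unitary}

In this section, $V=\bbC\oplus V_1\oplus V_{3/2}\oplus\cdots$ is a simple vertex algebra with finite-dimensional weight spaces and a conformal vector $L$ such that $L_{(2)}V_1=0$.
It has a nondegenerate invariant bilinear form \cite{L,KMP1}.
In particular, $(x,y)=x_{(1)}y$ is nondegenerate on $V_1$.

\begin{dfn}[\cite{DL,CKLW,KMP1}]
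We call $V$ \emph{unitary} if it has a conjugate-linear involution $\theta$ fixing $L$ and a positive definite Hermitian form such that
\[
\langle Y(x,z)v,w\rangle=\langle v,Y(e^{zL_{(2)}}(-z^{-2})^{L_{(1)}}\theta x,z^{-1})w\rangle.
\]
\end{dfn}

A phase has to be chosen when $x$ has non-integral weight.
This choice is irrelevant for us.
We use the identity only for $x$ of integral weight, and all algebras in Theorem~\ref{thm:main} are $\bbZ$-graded.

\begin{lem}\label{lem:unique}
The vector $L$ is the only conformal vector which induces the given grading and satisfies $L_{(2)}V_1=0$.
\end{lem}
\begin{proof}
The difference $z$ of two such vectors satisfies $z_{(0)}=z_{(1)}=0$.
Skew-symmetry gives $\partial z=L_{(0)}z=-\frac12\partial^2y$ with $y=z_{(2)}L\in V_1$.
Hence $z=-\frac12\partial y$ and $(y,V_1)=z_{(2)}V_1=0$, so that $y=0$.
\end{proof}

Let $\frh\subset V_1$ be a nondegenerate abelian subalgebra whose zero modes are semisimple.
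We denote by $L^{\frh}$ the Sugawara vector of $\frh$, and by $\Lambda\subset\frh^*$ the set of $\frh$-weights of $V$.
Then
\[
V=\bigoplus_{\beta\in\Lambda}U_\beta\otimes F_\beta,
\]
where the $F_\beta$ are Fock modules.
The set $\Lambda$ is a group, $U_0$ is simple, and each $U_\beta$ is an irreducible $U_0$-module \cite{DM,CKLR}.
We assume that $\Lambda$ is finitely generated, as it is for our $W$-algebras.

\begin{lem}\label{lem:positivity}
Assume that $V$ is unitary.
Then every simple ideal of $V_1$ has positive integral level.
If $\frh$ is a Cartan subalgebra of $V_1$ and $\beta\neq0$ occurs in $V_\Delta$, then $0<(\beta,\beta)\leq2\Delta$.
\end{lem}
\begin{proof}
The fixed points of $\theta$ form a compact real form of $V_1$, so the first assertion is the usual one for affine Lie algebras.
After conjugating the unitary structure by an inner automorphism, we may assume $\theta\frh=\frh$.
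The form is positive definite on $\{h\in\frh\mid\theta h=-h\}$, and $h_{(m)}$ is adjoint to $h_{(-m)}$ for such $h$.
Hence $(\beta,\beta)>0$, and $L^{\frh}_{(1)}\geq(\beta,\beta)/2$ on $U_\beta\otimes F_\beta$.
The Virasoro vector $L-L^{\frh}$ acts unitarily, which gives $L_{(1)}\geq L^{\frh}_{(1)}$.
\end{proof}

The algebras $\cP_r(\frac{l}{l+1})\cong\cP_r(\frac{l+1}{l})$ with $l>r$ form the \emph{discrete series}.
They are rational and unitary \cite{ACL}.

\begin{lem}\label{lem:extension}
\begin{enumerate}
\item[\rm(i)] If $L=L^{\frh}$, then $V$ is the tensor product of $V_\Lambda$ and a Heisenberg vertex algebra, and is unitary.
\item[\rm(ii)] Assume that $V$ is $\bbZ$-graded, $\Lambda$ spans $\frh^*$, and $U_0$ is in the discrete series.
Then $V$ is a conformal extension of $V_{\Lambda_0}\otimes U_0$ for some $\Lambda_0\subset\Lambda$ of finite index, and is unitary.
\end{enumerate}
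\end{lem}
\begin{proof}
(i) We have $U_0=\bbC$, so each $U_\beta$ is one-dimensional.
Locality makes $\Lambda$ even.
It is positive definite since $(\beta,\beta)/2$ is the lowest weight of $F_\beta$.
The assertion follows from the characterization of lattice vertex algebras in \cite{LX,DM} and their unitarity \cite{DL}.

(ii) By \cite{CKLR}, the $U_\beta$ are simple currents whose fusion follows the addition in $\Lambda$.
As $U_0$ is rational, $\Lambda_0=\{\beta\mid U_\beta\cong U_0\}$ has finite index.
The commutant of $U_0$ is $V_{\Lambda_0}$ by (i).
Tensor products of lattice vertex algebras and discrete series $W$-algebras are completely unitary \cite{Gu}.
Every simple conformal extension of CFT type of a completely unitary vertex operator algebra is unitary \cite[Section~4]{CGGH}.
\end{proof}

\section{Currents}\label{section:currents}

From now on $V=\cW_k(\fsl_N,f)$, so that $V\otimes\cH$ is the simple quotient of $\cW(\lambda)$.
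We use the same symbols for elements and their images in the quotient.

By (\ref{eq:form}) we have $(J_i,J_h)=\delta_{ih}t_i+\min(\lambda_i,\lambda_h)$.
Put
\[
I_p=\sum_{i>p}J_i,\qquad K_i=N_iJ_i-\lambda_iI_i.
\]
In particular $K_n=0$, and $\cW^k(\fsl_N,f)$ is the commutant of $I_0$.
We find
\begin{equation}\label{eq:K}
(K_i,J_h)=\begin{cases}0&\text{if }h<i,\\ t_iN_i&\text{if }h=i,\\ -t_i\lambda_h&\text{if }h>i.\end{cases}
\end{equation}
Hence $I_0,K_1,\ldots,K_{n-1}$ are mutually orthogonal, and $(K_i,K_i)=t_iN_iN_{i-1}$.

Let $m_1,\ldots,m_d$ be the multiplicities of the distinct parts of $\lambda$, starting from the largest part, and put $n_\nu=m_1+\cdots+m_\nu$ and $n_0=0$.
The weight one space of $\cW^k(\fsl_N,f)$ is the orthogonal direct sum of the ideals
\[
\frk_\nu=\fsl_{m_\nu}\oplus\bbC K_{n_\nu}\qquad(1\leq\nu\leq d).
\]
The level of $\fsl_{m_\nu}$ is $t_{n_\nu}$.
The form on $\frk_\nu$ is zero if $t_{n_\nu}=0$, and nondegenerate otherwise.
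Therefore $V_1$ is the sum of the $\frk_\nu$ with $t_{n_\nu}\neq0$.
We let $\frh\subset V_1$ be the Cartan subalgebra spanned by the $K_i$.

\section{Parabolic induction and a charged generator}\label{section:charged}

Put $E=J_{n,n-1}$.
Its weight is $1+(u-s)/2$.

\begin{prop}\label{prop:charged}
We have $E=0$ in $V$ if and only if $\psi=s/j$ for an integer $j$ with $s\leq j\leq u$.
\end{prop}
\begin{proof}
Suppose $\psi=s/j$, and cut $\lambda$ after the $j$-th column, so that $\lambda'=(j^{n-1},s)$.
The element $E$ lies in the first factor of $\cW(\lambda')\otimes\cW(\lambda'')$.
For $\lambda'$ we have $t_{n-1}=T_j=0$.
Thus its current $K_{n-1}=sJ_{n-1}-jJ_n$ vanishes in the simple quotient of $\cW(\lambda')$.
So does $E$, because $(K_{n-1})_{(0)}E=-(s+j)E$.
By Theorem~\ref{thm:known} (ii), $E$ lies in a proper ideal of $\cW(\lambda)$.

Put $r=u-s+1$.
We will construct $F\in\cW(\lambda)$, polynomial in $\kappa$, such that $E_{(r)}F$ is a scalar polynomial of degree exactly $r$ in $\kappa$.
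This polynomial vanishes at the $r$ levels found above, and hence nowhere else.
The converse follows.

Regard $\kappa$ as an indeterminate.
We filter $C$ by giving \emph{order} one to $\kappa$, to the generators, and to their derivatives.
Then $\gr C$ is a free supercommutative algebra, $Q_0$ preserves the filtration, and $Q_1$ raises the order by at most one.
On $\gr C$, the map $Q_0$ is the Koszul differential of the surjection $[\,\cdot\,,f]\colon\frg_{\leq0}\to\frg_{<0}$, so it is exact in positive ghost degree.
By induction on the order, any $Q_0$-cocycle of ghost degree one and order $\leq m$ is the image of an element of order $\leq m$.

For $0\leq m<r$, the elements of $\frg_{-m}$ of charge $\ve_{n-1}-\ve_n$ are
\[
X_m(x)=\sum_{j=1}^sx_jE_{(n-1,j+m),(n,j)}\qquad(x\in\bbC^s).
\]
For $m<r-1$ we have
\begin{equation}\label{eq:adf}
[f,X_m(x)]=X_{m+1}(x'),\qquad x_j=x'_j+\cdots+x'_s.
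\end{equation}
The element $F_0=X_{r-1}(1,\ldots,1)$ commutes with $f$.
Hence we can solve $Q_0F_{p+1}=-Q_1F_p$ successively for $0\leq p<r-1$.
We take $F_p$ of charge $\ve_{n-1}-\ve_n$, pyramid weight $r$, depth $r-1-p$, and order $\leq p+1$.
Then $\sum_pF_p$ is a cocycle whose Miura image is $F=F_{r-1}$.

In the symbol of $F_p$ of order $p+1$, the part linear in the generators has the form $\kappa^p\partial^py_p$ with $y_p\in\frg_{p+1-r}$.
By (\ref{eq:Q}) we have $[y_{p+1},f]=y_p$.
It follows from (\ref{eq:adf}) that $y_{r-1}=\pm X_0(x)$ with all $x_j>0$.

The operator $E_{(r)}$ preserves the filtration and induces a derivation of $\gr\cA$.
Thus $E_{(r)}F\in\bbC[\kappa]$ has degree at most $r$, and only the linear part of the symbol contributes to the coefficient of $\kappa^r$.
This coefficient is $r!\tr(Ey_{r-1})=\pm r!\sum_jx_j\neq0$.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Assume that $V$ is unitary.
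Then either $\psi=s/j$ for an integer $j$ with $s\leq j\leq u$, or $t_{n-1}$ is real and
\[
t_{n-1}\geq\frac{u+s}{s(u-s+2)}.
\]
In both cases we have
\begin{equation}\label{eq:range}
\psi>0,\qquad t_{n-1}\geq0.
\end{equation}
\end{cor}
\begin{proof}
Recall $t_{n-1}=u\psi-s$.
If the first alternative fails, then $t_{n-1}\neq0$ and $E\neq0$ in $V$.
By (\ref{eq:K}), the charge $\beta$ of $E$ is given by the pairing with $-K_{n-1}/(st_{n-1})$.
Hence $(\beta,\beta)=(u+s)/(st_{n-1})$, and we apply Lemma~\ref{lem:positivity}.
\end{proof}

\section{Commuting Virasoro vectors}\label{section:Virasoro}

We assume (\ref{eq:range}) in this section.
Then $\kappa-p>0$ for $p<n$.
Since $\alpha_j\geq\psi$ for $j>s$, we also have $t_i\geq0$ for $i<n$.

Put $\gamma_j=-(T_{j-1}+T_j)/2$.
For $0\leq p<n$, we define elements of $\cA$ by
\begin{gather*}
S^{(p)}=\frac12\sum_j\sum_{p<i,h\leq q_j}\no{e_{i,h}^{[j]}e_{h,i}^{[j]}},\qquad
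B^{(p)}=\sum_{h\leq p<i}\ \sum_{j<j'\leq\lambda_i}\no{e_{i,h}^{[j']}e_{h,i}^{[j]}},\\
\Omega^{(p)}=S^{(p)}-B^{(p)}+\sum_{i>p}\sum_{j\leq\lambda_i}\gamma_j\,\partial e_{i,i}^{[j]}.
\end{gather*}
Closely related weight two elements appear in \cite{KU} for rectangular shapes and in \cite{U} for non-rectangular ones.

\begin{lem}\label{lem:cocycle}
The element $\Omega^{(p)}$ belongs to $\cW(\lambda)$.
\end{lem}
\begin{proof}
See Appendix~\ref{section:cocycle}.
\end{proof}

Define a vertex algebra grading of $\cA$ by giving $e_{i,h}^{[j]}$ the \emph{height} $j(i-h)$.
Let $\cA^{+}$ be the subalgebra of nonnegative height, and let $\pi$ be its projection onto height zero.
Then $\pi$ is a homomorphism of vertex algebras.
All terms of $B^{(p)}$ have positive height, and the other terms of $\Omega^{(p)}$ have height zero.

\begin{lem}\label{lem:basis}
The subspace of $\cW(\lambda)$ of charge $0$ and weight $2$ has the basis
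\[
\Omega^{(p)}\ (\lambda_{p+1}\geq2),\qquad\no{J_iJ_h}\ (i\leq h),\qquad\partial J_i,\qquad\no{J_{i,h}J_{h,i}}\ (i<h,\ \lambda_i=\lambda_h).
\]
The map $\pi$ is injective on the part of $\cW(\lambda)\cap\cA^+$ of charge $0$ and weight $\leq2$.
\end{lem}
\begin{proof}
The number of listed elements equals the dimension given by Theorem~\ref{thm:known} (i), and injectivity is clear in weight $\leq1$.
So it suffices to show that a linear combination with no component of height $\leq0$ has zero coefficients.

For $i<h$ with $\lambda_i=\lambda_h\geq2$, the monomial $e_{i,h}^{[2]}e_{h,i}^{[1]}$ has negative height and occurs only in $\no{J_{i,h}J_{h,i}}$.
These elements therefore do not appear.
For $\lambda_i\geq2$, take twice the coefficient of $e_{i,i}^{[1]}e_{i,i}^{[1]}$ minus that of $e_{i,i}^{[1]}e_{i,i}^{[2]}$.
The result is the sum of the coefficients of the $\Omega^{(p)}$ with $p<i$.
Hence no $\Omega^{(p)}$ appears.
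The remaining elements have height zero and are independent by free generation.
\end{proof}

We set $L^{(n)}=0$ and, for $p<n$,
\[
L^{(p)}=\frac1{\kappa-p}\left(\Omega^{(p)}+\frac12\sum_{i>p}\big((\kappa-p)\lambda_i-N_p\big)\partial J_i-\frac{\no{I_pI_p}}{2N_p}\right).
\]

\begin{lem}\label{lem:nested}
Let $0\leq p\leq p'<n$.
\begin{enumerate}
\item[\rm(i)] The element $L^{(p)}$ commutes with $J_1,\ldots,J_p,I_p$, and hence lies in $\cW^k(\fsl_N,f)$.
If $y\in\sum_{i>p}\bbC J_i$ is orthogonal to $I_p$, then $y_{(m)}L^{(p)}=\delta_{m1}y$ for $m\geq0$.
\item[\rm(ii)] The first, second, and third products of $L^{(p)}$ and $L^{(p')}$, in either order, are $2L^{(p')}$, $0$, and $c^{(p')}/2$.
Here
\begin{align}
c^{(i-1)}-c^{(i)}&=t_i+\frac{t_i(1-t_i^2)}{(\kappa-i)(\kappa-i+1)}\qquad(1\leq i<n),\label{eq:row}\\
c^{(n-1)}&=\frac{(s-1)(s+1-s\psi)((s+1)\psi-s)}{\psi}.\label{eq:last}
\end{align}
If $\kappa\neq n$, the right-hand side of {\rm(\ref{eq:row})} for $i=n$ equals $c^{(n-1)}+1$.
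\item[\rm(iii)] We have $L^{(0)}=L$ in $V$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{section:central_charge}.
\end{proof}

Let $\sigma_\nu$ be the Sugawara vector of the image of $\frk_\nu$ in $V_1$; it is zero if that image is zero.
We put
\[
\omega_\nu=L^{(n_{\nu-1})}-L^{(n_\nu)}-\sigma_\nu\in V,
\]
so that $L=\sum_\nu(\sigma_\nu+\omega_\nu)$.

\begin{prop}\label{prop:Virasoro}
Each $\omega_\nu$ satisfies the Virasoro relations with some central charge $c_\nu$, and $\omega_\nu=0$ if $c_\nu=0$.
If $V$ is unitary, then $c_\nu=0$ or $c_\nu\geq1/2$.

Put $m=m_\nu$, $t=t_{n_\nu}$, and $\alpha=\kappa-n_\nu$.
If $\nu=d$ and $m=1$, then $c_\nu$ is given by {\rm(\ref{eq:last})}.
If $\nu<d$ and $t=0$, then $c_\nu=0$.
If $t\neq0$ and $(\nu,m)\neq(d,1)$, then $t,\alpha>0$ and
\begin{equation}\label{eq:block}
c_\nu=\frac{m(1-t^2)(t-\alpha)(t+\alpha+m)}{(t+m)\,\alpha\,(\alpha+m)}.
\end{equation}
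\end{prop}
\begin{proof}
By its definition, $L^{(n_\nu)}$ is invariant under the zero modes of $\frg^\natural$.
Put $\eta_\nu=L^{(n_{\nu-1})}-L^{(n_\nu)}$.
For diagonal $y\in\frk_\mu$ and $j\geq0$, Lemma~\ref{lem:nested} (i) gives $y_{(j)}\eta_\nu=\delta_{j1}\delta_{\mu\nu}y$.
By invariance this holds for all $y\in\frk_\mu$.
Hence $\omega_\nu$ commutes with $V_1$, and Lemma~\ref{lem:nested} (ii) yields
\begin{equation}\label{eq:Griess}
(\omega_\mu)_{(1)}\omega_\nu=2\delta_{\mu\nu}\omega_\nu,\qquad(\omega_\mu)_{(2)}\omega_\nu=0,\qquad(\omega_\mu)_{(3)}\omega_\nu=\delta_{\mu\nu}c_\nu/2,
\end{equation}
where $c_\nu$ is the difference of the central charges of $\eta_\nu$ and $\sigma_\nu$.
The relation $(\omega_\nu)_{(0)}\omega_\nu=\partial\omega_\nu$ follows by skew-symmetry.

For $\nu<d$ and $t\neq0$, these two central charges are
\[
mt+\frac{mt(1-t^2)}{\alpha(\alpha+m)}\qquad\text{and}\qquad1+\frac{t(m^2-1)}{t+m}=mt+\frac{m(1-t^2)}{t+m},
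\]
the former by summing (\ref{eq:row}).
For $\nu=d$, $m\geq2$, and $t\neq0$, both decrease by one.
This proves (\ref{eq:block}).
In the other two cases of the statement $\sigma_\nu=0$, and the values are read off from Lemma~\ref{lem:nested}.

Let $V^{\mathrm{aff}}$ be the subalgebra generated by $V_1$.
Modulo the subalgebra generated by $\frg^\natural$, the weight two space of $\cW(\lambda)$ has one $\frg^\natural$-invariant for each distinct part $\geq2$ of $\lambda$.
By Lemma~\ref{lem:basis}, the $\Omega^{(n_{\nu-1})}$ represent them.
By complete reducibility, the invariants in $V_2$ therefore lie in $\sum_\nu\bbC\omega_\nu+V^{\mathrm{aff}}$.
The vector $\omega_\nu$ is invariant, quasi-primary, and orthogonal to $V^{\mathrm{aff}}$.
If $c_\nu=0$, it is thus orthogonal to all of $V_2$, and vanishes.

An element of $V^{\mathrm{aff}}_2$ commuting with $V_1$ is zero, since $(\sum_\nu\sigma_\nu)_{(1)}$ acts on it both by $0$ and by $2$.
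So the $\omega_\nu$ span the space of all weight two vectors commuting with $V_1$.
By (\ref{eq:Griess}), this space with the first product is a product of copies of $\bbC$, and its primitive idempotents are the nonzero $\omega_\nu/2$.
If $V$ is unitary, $\theta$ permutes them.
Since $(\theta\omega_\nu)_{(3)}\omega_\nu$ is the squared norm of $\omega_\nu$, we must have $\theta\omega_\nu=\omega_\nu$ and $c_\nu>0$ whenever $\omega_\nu\neq0$.
Then $\omega_\nu$ acts unitarily, and $c_\nu\geq1/2$ by \cite{FQS}.
\end{proof}

\section{Necessary conditions}\label{section:necessary}

\begin{thm}\label{thm:necessary}
If $f\neq0$ and $V$ is unitary, then $(\lambda,\kappa)$ belongs to one of the families {\rm(I)--(IV)}.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:dichotomy}, the results of Section~\ref{section:Virasoro} apply.
Put $\alpha=\kappa-m_1$.
Lemma~\ref{lem:positivity} and Proposition~\ref{prop:Virasoro} give the following three conditions:
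\begin{enumerate}
\item[(a)] if $m_1\geq2$, then $t_1\in\bbZ_{\geq0}$;
\item[(b)] if $t_1>0$, then $(1-t_1)(t_1-\alpha)\geq0$;
\item[(c)] if $2\leq s<u$, then $\psi\geq s/(s+1)$.
\end{enumerate}

\noindent$\bullet$ The case $\lambda_1=s$.

Here $t_1=s\alpha$ with $s\geq2$.
By (a) and (b), we have $t_1=0$ or $1$.
These values give (I) and (III) respectively.

\noindent$\bullet$ The case $\lambda_1>u$.

Here $m_1\leq n-2$ and hence $\alpha>1$.
We have $t_1=T_{\lambda_1-1}+\alpha$, and $T_{\lambda_1-1}\geq T_u\geq0$ since $T_j$ is strictly increasing for $j\geq s$.
Condition (b) forces $T_{\lambda_1-1}=0$.
Therefore
\[
\lambda=((u+1)^{m_1},u^b,s)\ \text{ with }b\geq1,\qquad\psi=s/u,\qquad t_1=b+s/u.
\]
If $s=u$, we are in (I).
Otherwise (a) gives $m_1=1$ and (c) gives $s\in\{1,u-1\}$, so we are in (II).

\noindent$\bullet$ The case $\lambda_1=u>s$.

Here $\lambda=(u^{n-1},s)$, $\alpha=\psi$, and $t_1=u\psi-s$.
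If $t_1=0$, we are in (II) by (c).
Suppose $t_1>0$.
Then (b) reads
\[
\frac{s}{u-1}\leq\psi\leq\frac{s+1}{u},\qquad\text{that is,}\qquad\psi\leq t_1\leq1.
\]
If $u=s+1$, then $\psi=1$ and we are in (I).
Assume $u\geq s+2$.
By (c), either $s=1$ or $u=s+2$.
If $t_1=1$, we are in (III).
It remains to consider $t_1<1$, and then $n=2$ by (a).

For $s=1$, the second alternative of Corollary~\ref{cor:dichotomy} says $t_1\geq1$.
Hence $\psi=1/j$ with $u/2<j\leq u-1$.
This is (II) for $j=u-1$ and (IV) for smaller $j$.

For $s\geq2$ and $u=s+2$, we have $\psi\geq2/3$, and (\ref{eq:block}) gives
\[
c_1=\frac{(1-t_1)(t_1-\psi)(t_1+\psi+1)}{\psi(\psi+1)}\leq\frac1{36}\cdot3\cdot\frac9{10}<\frac12.
\]
Thus $c_1=0$ and $t_1=\psi=s/(s+1)$.
This is (II) with $a=1$, $b=0$, and $l=s+1$.
\end{proof}

\section{Factorization of simple quotients}\label{section:factorization}

\begin{thm}\label{thm:factorization}
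In the cases {\rm(I)}, {\rm(II)}, and {\rm(IV)}, the algebra $V$ is as described in Theorem~\ref{thm:main} and is unitary.
\end{thm}
\begin{proof}
Cut $\lambda$ after the $l$-th column.
We obtain
\[
(\lambda',\lambda'')=\big((l^n),(1^a)\big),\qquad\big((l^{n-1},s),(1^a)\big),\qquad\big((l,1),(r)\big)
\]
in the three cases, and $T_l=0$ in each of them.
We first map $\cW(\lambda')$ onto a small algebra $X$.

In (I) we have $\alpha_j=0$ for $j\leq l$.
Let $b_1,\ldots,b_l$ be orthonormal generators of $\cH^{\otimes l}$.
By (\ref{eq:form}), the assignment $e_{i,h}^{[j]}\mapsto\delta_{ih}b_j$ defines a homomorphism on the first $l$ columns.
By Theorem~\ref{thm:known} (iii), the image $X$ of $\cW(\lambda')$ is generated by the elementary symmetric polynomials in the $b_j$.
By the same statement for one row, $X$ is the principal $W$-algebra of $\gl_l$ at level $1-l$.
These generators are primary, they are eigenvectors of the standard involution of $\cH^{\otimes l}$, and $X$ contains $\frac12\sum_j\no{b_jb_j}$.
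Hence $X$ is a unitary subalgebra of $\cH^{\otimes l}$, and so is the commutant of $\sum_jb_j$ in it \cite[Section~5.4]{CKLW}.
In particular $X$ is simple, $X=\cP_l(1)\otimes\cH$, and $\cP_l(1)$ is unitary.

In (II) and (IV) we apply Proposition~\ref{prop:Virasoro} to $\lambda'$.
We have $t_1=0$, and (\ref{eq:last}) vanishes.
Hence all $\sigma_\nu$ and $\omega_\nu$ are zero, and so is their sum, the conformal vector.
The simple quotient of $\cW(\lambda')$ is therefore $X=\cH$.

Composing with the parabolic induction, we get in all three cases a homomorphism
\[
\Phi\colon\cW(\lambda)\to X\otimes\cW(\lambda'').
\]
It preserves weights by (\ref{eq:weight}), since the zero mode of $\sum_i\lambda_iJ_i$ vanishes on the target.
We claim that $\Phi$ is surjective.

The last row lies in $\lambda'$, and $\Phi(J_n)$ spans $X_1$.
Modulo $X_1$, the currents of the rows longer than $l$ are sent to those of $\cW(\lambda'')$.
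So $\Phi$ is surjective in weight one.
Since the target is positively graded, it suffices to prove surjectivity after applying $R$.
By Theorem~\ref{thm:known} (v), we have $Z_m=Z'_m+Z''_m$ in $R(\cW(\lambda'))\otimes R(\cW(\lambda''))$.
In (I), $R(\cW(\lambda''))$ is generated in weight one, and the images $n\sum_jb_j^m$ of the $Z'_m$ generate $R(X)$.
In (II) and (IV), $R(X)$ is generated in weight one, and the $Z''_m$ generate $R(\cW(\lambda''))$ because $\lambda''$ has at most one row.
This proves the claim.

Thus $V\otimes\cH$ is the tensor product of $X$ and the simple quotient of $\cW(\lambda'')$.
The latter is $\bbC$ for empty $\lambda''$, is $L_{\kappa-a}(\fsl_a)\otimes\cH$ for $\lambda''=(1^a)$ with $a\geq1$, and is $\cP_r(\kappa)\otimes\cH$ for $\lambda''=(r)$.
The current $I_0$ is a non-isotropic vector in the Heisenberg factors, and taking its commutant gives the stated descriptions of $V$.
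The conformal vectors agree by Lemma~\ref{lem:unique}, and every tensor factor is unitary.
\end{proof}

\section{The level $k+N=(N+1)/l$}\label{section:level_one}

We turn to the family (III).
Here $n=b+1$, $\psi=(s+1)/l$, and $t_i=1$ for $i<n$.
In particular $\dim\frh=b$.

\begin{thm}\label{thm:level_one}
In the case {\rm(III)}, the algebra $V$ is as described in Theorem~\ref{thm:main} and is unitary.
\end{thm}
\begin{proof}
First let $s\in\{1,l\}$.
All $c_\nu$ vanish by Proposition~\ref{prop:Virasoro}, so $L=\sigma_1$.
Suppose $m=m_1\geq2$.
By Theorem~\ref{thm:known} (i), the space of weight two and charge $2(\ve_m-\ve_1)$ is spanned by $\no{J_{m,1}J_{m,1}}$.
Its pairing with $\no{J_{1,m}J_{1,m}}$ is zero at level one.
Hence $\no{J_{1,m}J_{1,m}}=0$ in $V$, and $\fsl_m$ generates the lattice vertex algebra $L_1(\fsl_m)$.
It follows that $L=L^{\frh}$, which is also clear for $m_1=1$.
We conclude by Lemma~\ref{lem:extension} (i).

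Now let $s=l-2\geq2$.
We need the commutant $U_0$ of $\frh$.

\begin{prop}\label{prop:coset}
For $s=l-2\geq2$, we have $U_0\cong\cP_s(\frac{s+1}{s+2})$.
\end{prop}
\begin{proof}[Proof of Proposition~\ref{prop:coset}]
We bound $U_0$ from both sides.

Consider the elements $W_{n,n}^{(r)}$ ($1\leq r\leq s$) of Theorem~\ref{thm:known} (iii) for the first $s$ columns.
They involve the column $s$ only through the elements $e_{n,h}^{[s]}$, which commute with $f_s$.
By Theorem~\ref{thm:known} (iv), they lie in $\cW(\lambda)$ for generic $\kappa$.
They do so for all $\kappa$, since each weight space of $\cW(\lambda)\subset\cA$ has a basis which is polynomial in $\kappa$ and independent at every level.

Up to derivatives, their monomials have the form $e_{a_m,a_{m-1}}^{[j_m]}\cdots e_{a_1,a_0}^{[j_1]}$ with $j_1<\cdots<j_m$ and $a_0=a_m=n$.
The height of this monomial is
\[
\sum_{i=1}^{m-1}(j_{i+1}-j_i)(n-a_i)\geq0,
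\]
with equality only if all $a_i$ are $n$.
Hence the $\pi(W_{n,n}^{(r)})$ are the coefficients of $(\tau+e_{n,n}^{[s]})\cdots(\tau+e_{n,n}^{[1]})$.
They generate the principal $W$-algebra of $\gl_s$ at level $\psi-s$, which commutes with $J_h-J_n/\psi$ for $h<n$.

Let $Y\subset\cW(\lambda)$ be generated by the $W_{n,n}^{(r)}$ and $J_1,\ldots,J_n$.
We have shown that $Y$ has the simple graded quotient $\cP_s(\psi)\otimes\cH^{\otimes n}$.
Since $Y$ has a unique maximal graded ideal, the image of $Y$ in $U_0\otimes\cH^{\otimes n}\subset V\otimes\cH$ has the same quotient.
It therefore suffices to prove the coefficientwise inequality $\ch U_0\leq\ch\cP_s(\psi)$.

As $N+1$ and $l$ are coprime, $k$ is admissible.
The numerator of the Kac-Wakimoto formula \cite{KW1} for $L_k(\fsl_N)$ is that for $L_1(\fsl_N)$ with $q$ replaced by $q^l$.
The lattice realization of $L_1(\fsl_N)$ then gives
\begin{equation}\label{eq:character}
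\frac{\ch L_k(\fsl_N)}{\ch V^k(\fsl_N)}=\prod_{\alpha}\prod_{m\geq1}(1-z^\alpha q^{lm})\cdot\sum_{\eta}z^\eta q^{l|\eta|^2/2},
\end{equation}
where $\alpha$ runs over the roots and $\eta$ over the root lattice.
The reduction of $L_k(\fsl_N)$ is concentrated in degree zero and is a quotient of $\cW^k(\fsl_N,f)$ \cite{A2}.
By \cite[Section~3]{KRW}, its character is $\ch\cW^k(\fsl_N,f)$ times (\ref{eq:character}) specialized at
\[
z_{(i,j)}=y_i\,q^{j-(\lambda_i+1)/2},
\]
where the $y_i$ record the charge.

Take two different rows $i,h$.
One of them has length $l$; let $\mu$ be the length of the other.
The roots between these rows of charge $\ve_i-\ve_h$ contribute
\[
\prod_{j=1}^{\mu}\prod_{m\geq0}\big(1-y_iy_h^{-1}q^{(l-\mu)/2+j+m}\big)
\]
to (\ref{eq:character}).
This cancels exactly the contribution to $\ch\cW^k(\fsl_N,f)$ of the generators of that charge.
Hence the charge zero part is obtained by restricting $\eta$ to have sum zero on each row, and it factorizes as
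\[
\ch\cH^{\otimes b}\cdot\chi_l^{\,b}\cdot\chi_s.
\]
Here $\chi_\mu$ is the analogous character for the principal nilpotent element of $\fsl_\mu$ at level $-\mu+(\mu+1)/l$.
For $\mu=l,s$ this level is nondegenerate admissible, so $\chi_\mu=\ch\cP_\mu(\frac{\mu+1}{l})$ by \cite{A1}.
The algebra $\cP_l(\frac{l+1}{l})$ has central charge zero and is $\bbC$, so $\chi_l=1$.
The reduction is thus nonzero and surjects onto $V$, and we obtain $\ch U_0\leq\chi_s$.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{thm:level_one}}:
All parts of $\lambda$ have the same parity, so $V$ is $\bbZ$-graded.
Since $s/(s+1)<\psi<1$, Proposition~\ref{prop:charged} gives $E\neq0$ in $V$.
The charge of $E$ and the roots of $\fsl_b$ span $\frh^*$.
Now apply Lemma~\ref{lem:extension} (ii).
\end{proof}

\appendix

\section{}\label{section:cocycle}

\begin{proof}[Proof of Lemma~\ref{lem:cocycle}]
Let $f^{(p)}\in\frg_{-1}$ be the part of $f$ supported on the rows $i>p$.
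It commutes with $f$.
We show $Q_0\Omega^{(p)}=Q_1f^{(p)}$, which means that $\Omega^{(p)}-f^{(p)}$ is a cocycle.

Fix $j$ and consider the terms involving the ghosts $x_{a,b}=\varphi_{E_{(a,j+1),(b,j)}}$.
Write $e=e^{[j]}$, $e'=e^{[j+1]}$, $q=q_j$, and $q'=q_{j+1}$.
The corresponding part $D$ of $Q_0$ kills the other columns and satisfies
\[
De_{a,b}=-x_{a,b},\qquad De'_{a,b}=x_{a,b},
\]
where $x_{a,b}=0$ for $a>q'$.
If $q'\leq p$, these ghosts occur on neither side.
Assume $q'>p$.
Let $a$ run over $p<a\leq q'$, and put $y=\sum_ax_{a,a}$.
We have the reordering rules
\[
\no{x_{a,b}e_{b,a}}=\no{e_{b,a}x_{a,b}}+\partial x_{a,a},\qquad\no{x_{b,a}e'_{a,b}}=\no{e'_{a,b}x_{b,a}}-\partial x_{a,a}.
\]
They give
\[
DS^{(p)}=\sum_a\Big(\sum_{p<b\leq q'}\no{e'_{a,b}x_{b,a}}-\sum_{p<b\leq q}\no{e_{b,a}x_{a,b}}\Big)-\frac{q+q'-2p}{2}\,\partial y.
\]
In $DB^{(p)}$ the terms containing a third column cancel in pairs, and we get
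\[
DB^{(p)}=\sum_a\sum_{b\leq p}\big(\no{x_{a,b}e_{b,a}}-\no{e'_{a,b}x_{b,a}}\big)=\sum_a\sum_{b\leq p}\big(\no{e_{b,a}x_{a,b}}-\no{e'_{a,b}x_{b,a}}\big)+p\,\partial y.
\]
The derivative terms of $\Omega^{(p)}$ contribute $(\gamma_{j+1}-\gamma_j)\partial y=(\frac{q+q'}{2}-\kappa)\partial y$.
Altogether,
\[
D\Omega^{(p)}=\sum_a\Big(\sum_{b\leq q'}\no{e'_{a,b}x_{b,a}}-\sum_{b\leq q}\no{e_{b,a}x_{a,b}}\Big)-\kappa\,\partial y.
\]
By (\ref{eq:Q1}), this is the image under $Q_1$ of the $j$-th component of $f^{(p)}$.
\end{proof}

\section{}\label{section:central_charge}

\begin{proof}[Proof of Lemma~\ref{lem:nested}]
By Lemma~\ref{lem:basis}, we may check (i) and (ii) after applying $\pi$.
Let $\cA^{(p)}$ be the subalgebra generated by the $e_{i,h}^{[j]}$ with $i,h>p$.
Its Sugawara vector is $S^{(p)}/(\kappa-p)$.
Put
\[
\xi^{(p)}=\sum_{i>p}\sum_{j\leq\lambda_i}\Big(\frac{\gamma_j-N_p/2}{\kappa-p}+\frac{\lambda_i}{2}\Big)e_{i,i}^{[j]},\qquad M^{(p)}=\frac{S^{(p)}}{\kappa-p}+\partial\xi^{(p)}.
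\]
Then $M^{(p)}$ is a conformal vector of $\cA^{(p)}$.
Since $(I_p,I_p)=(\kappa-p)N_p$, the element $\pi(L^{(p)})$ is $M^{(p)}$ minus the Sugawara vector of $I_p$.

For $i>p$, (\ref{eq:form}) gives
\begin{equation}\label{eq:xi}
(\xi^{(p)},e_{i,i}^{[j]})=\gamma_j+\frac{\alpha_j\lambda_i-N_{q_j}}{2}.
\end{equation}
Summing over $j$, and writing $\mu_h=\min(\lambda_i,\lambda_h)$, we obtain
\[
2(\xi^{(p)},J_i)=\sum_{j\leq\lambda_i}\big(q_j(\lambda_i+1-2j)-N_{q_j}\big)=\sum_h(\mu_h-\lambda_h)(\lambda_i-\mu_h)=0.
\]
So the $J_i$ with $i>p$ are primary of weight one for $M^{(p)}$.
For $h\leq p$, the current $J_h-I_p/(\kappa-p)$ commutes with $\cA^{(p)}$.
Assertion (i) follows from the coset construction.

As $B^{(0)}=0$, the vector $M^{(0)}$ lies in $\cW(\lambda)$.
It induces the grading (\ref{eq:weight}), and $M^{(0)}_{(2)}$ kills the weight one space.
Thus Lemma~\ref{lem:unique} gives (iii).

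The right-hand side of (\ref{eq:xi}) is independent of $p$.
Moreover, in each column, the coefficients of $\xi^{(p)}-\xi^{(p')}$ on the rows $i>p'$ are all equal.
Hence $\xi^{(p)}-\xi^{(p')}$ commutes with $\cA^{(p')}$, and so does $M^{(p)}-M^{(p')}$.
Together with (i), this shows that $\pi(L^{(p)})-\pi(L^{(p')})$ commutes with the Virasoro vector $\pi(L^{(p')})$.
This proves (ii), with $c^{(p)}+1$ equal to the central charge of $M^{(p)}$.

It remains to compute these central charges.
Let $i<n$, and put $\kappa_i=\kappa-i+1$ and $t=t_i=\kappa_i\lambda_i-N_{i-1}$.
The Sugawara central charges of $\cA^{(i-1)}$ and $\cA^{(i)}$ differ by
\[
\sum_{j\leq\lambda_i}\Big(\alpha_j+\frac{\alpha_j-\alpha_j^3}{\kappa_i(\kappa_i-1)}\Big).
\]
By the previous paragraph, $\zeta=\xi^{(i-1)}-\xi^{(i)}$ is orthogonal to $\xi^{(i)}$ and equals
\[
\zeta=\sum_{j\leq\lambda_i}\frac{\gamma_j+t/2}{\kappa_i}\,w_j,\qquad w_j=e_{i,i}^{[j]}-\frac1{\kappa_i-1}\sum_{i<h\leq q_j}e_{h,h}^{[j]}.
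\]
We have $(w_j,w_j)=\alpha_j\kappa_i/(\kappa_i-1)$.
Subtracting $12(\zeta,\zeta)$ from the Sugawara difference, we get
\[
c^{(i-1)}-c^{(i)}=t+\frac1{\kappa_i(\kappa_i-1)}\Big(t-\sum_{j\leq\lambda_i}\big(\alpha_j^3+12\alpha_j(\gamma_j+t/2)^2\big)\Big).
\]
The $j$-th summand is $4(T_j-t/2)^3-4(T_{j-1}-t/2)^3$, so the sum is $t^3$.
This proves (\ref{eq:row}).

Finally, $\cA^{(n-1)}$ is a Heisenberg vertex algebra of rank $s$ with generators of norm $\psi$, and
\[
c^{(n-1)}+1=s-\frac{(s^3-s)(\psi-1)^2}{\psi}.
\]
This is equivalent to (\ref{eq:last}).
The last assertion of (ii) follows by substituting $t_n=s(\psi-1)$.
\end{proof}

\end{document}
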